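# Must Every Useful Local Toll Do Harm? A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the question of whether locally computed tolls can reduce congestion without ever increasing it. Brown and Marden showed that they cannot if users' toll sensitivities may be arbitrarily close to zero. Their proof first derives a formula for every candidate toll and then constructs a network on which that formula fails. We give a shorter proof that needs no such formula. It builds the harmful network from the toll charged on a single edge at a single flow, and it uses no derivatives, functional equations, or measurability hypothesis. A separate variant of the construction extends the theorem to every nondegenerate interval of sensitivities.

## I. Introduction

Users who choose their own routes through a network can cause much more congestion than is necessary [1]. Tolls are a standard remedy, and they are especially convenient if each edge can be priced from its own latency function alone. A pricing rule of this kind is called *network-agnostic*. Marginal-cost tolls are network-agnostic, and they induce optimal routing when every user has unit sensitivity to tolls [2].

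Brown and Marden [3] showed that diversity among users changes this picture. Call a taxation mechanism *perverse* if, in some instance, it causes more congestion than charging nothing. Their main theorem concerns the class $\mathcal G$ of all routing problems, with sensitivities not bounded away from zero. It states that every network-agnostic mechanism $T$ satisfies

$$\mathrm{PoA}(\mathcal G,T)<\mathrm{PoA}(\mathcal G,\emptyset)\ \Longrightarrow\ \mathrm{PI}(\mathcal G,T)>1, \tag{1}$$

where PoA is the price of anarchy and PI is the perversity index. Their argument yields more than (1): a mechanism that helps in even one instance is perverse. We prove the theorem in this stronger form.

Most of the work in their proof lies in a classification [3, Lemma 1.1], which says that a non-perverse toll has the form $\kappa_1\ell(x)+\kappa_2x\ell'(x)$. To obtain it, they prove additivity and solve Cauchy's equation under a measurability hypothesis. They then solve a second functional equation for monomials, constrain its coefficients, and match a general latency function to a monomial to first order. This raises two questions:

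1. Can the theorem be proved without the classification?
2. Does it require users who are nearly insensitive to tolls?

Theorem 1 answers the first. It suffices to know how *constant* edges are priced, because constant edges can then be fitted around any other edge so that its toll does harm. The harm is certified by a counting argument, without solving for the untolled equilibrium. Theorem 2, which is not needed for Theorem 1, answers the second: any two distinct positive sensitivities suffice.

## II. Model and Related Work

### A. Routing Game

We use the model of [3]. A *routing problem* $G$ consists of a directed network, a mass $r>0$ of traffic traveling from a source $\sigma$ to a destination $t$, and a latency function $\ell_e:[0,\infty)\to[0,\infty)$ for each edge $e$. Latency functions are nondecreasing, convex, and continuously differentiable. A flow $f$ divides the traffic among the $\sigma$–$t$ paths, placing mass $f_p$ on path $p$ and $f_e$ on edge $e$. Path latencies and total latency are

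$$\ell_p(f)=\sum_{e\in p}\ell_e(f_e),\qquad \mathcal L(f)=\sum_p f_p\,\ell_p(f).$$

Fix bounds $0\le S_{\rm L}<S_{\rm U}\le\infty$, and let $S=[S_{\rm L},S_{\rm U}]\cap(0,\infty)$. A *population* $\mathbf s$ gives each user a sensitivity in $S$. Under real-valued toll functions $\tau_e$, a user of sensitivity $s$ incurs cost $\ell_e(f_e)+s\tau_e(f_e)$ on edge $e$. In a *Nash flow*, every user is on a path of least cost to that user.

All untolled Nash flows $f$ of $G$ have the same total latency [1], [2], namely

$$\mathcal L^{\rm nf}(G,\emptyset)=r\min_p\ell_p(f). \tag{2}$$

### B. Taxation Mechanisms and Performance Metrics

A *network-agnostic taxation mechanism* is a map $T$ from latency functions to toll functions, applied edge by edge: $\tau_e=T(\ell_e)$. As in [3], the tolls are understood to admit a Nash flow in every instance, since otherwise the metrics below are undefined. Continuous tolls always do [4]. We assume nothing else about $T$.

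Let $\mathcal L^{\rm nf}(G,\mathbf s,T)$ be the worst total latency of a tolled Nash flow. Thus one bad Nash flow certifies perversity, as in the proof in [3]; this convention is explicit in [5]. Writing $\mathcal L^*(G)$ for the minimum total latency, define

$$\mathrm{PoA}(\mathcal G,T)=\sup_{G,\mathbf s}\frac{\mathcal L^{\rm nf}(G,\mathbf s,T)}{\mathcal L^*(G)},\qquad \mathrm{PI}(\mathcal G,T)=\sup_{G,\mathbf s}\frac{\mathcal L^{\rm nf}(G,\mathbf s,T)}{\mathcal L^{\rm nf}(G,\emptyset)},$$

with $0/0$ read as $1$. The mechanism is *non-perverse* if $\mathrm{PI}(\mathcal G,T)=1$, that is, if every tolled Nash flow $f$ in every instance satisfies

$$\mathcal L(f)\le\mathcal L^{\rm nf}(G,\emptyset). \tag{3}$$

We call $T$ *trivial* if $T(\ell)=\kappa\ell$ for all $\ell$, where $\kappa$ is a constant with $1+\kappa s>0$ for all $s\in S$. Such tolls multiply each user's costs by a positive number, so they leave the Nash flows unchanged.

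### C. Related Work

The closest work is [3], which builds on the conference paper [6]. We know of no other approach to its main theorem. Two ideas are taken from it: testing a mechanism on two parallel paths, and separating two user types on a Braess network [7] with an added bypass. What is new is the use of that network with an arbitrary latency function and an arbitrary toll, which makes the classification unnecessary. No result of [3] is assumed. Our treatment of constant edges is the classical comparison of ratios through integer multiples.

Cole, Lianeas, and Nikolova [8, Proposition 1] also use a Braess network in which a cost function is left largely unspecified. They compare heterogeneous with homogeneous populations, and they are free to choose both components of each edge's cost. The harm caused specifically by marginal-cost behavior, or altruism, is studied further in [5], [9], [10].

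## III. Our Contributions

The main proof uses the following network from [3]. Its vertices are $\sigma,u,v,t$, and its edges are

$$e_1=\sigma u,\quad e_2=\sigma v,\quad e_3=ut,\quad e_4=vt,\quad e_5=uv,\quad e_6=\sigma t.$$

Its four paths are the *zig-zag* $e_1e_5e_4$, the two *side paths* $e_1e_3$ and $e_2e_4$, and the *bypass* $e_6$. An example shows how little we need to know about the tolls.

**Example 1.** Suppose that $T$ leaves constant edges untolled, and that $\ell(1)=T(\ell)(1)=1$ for some $\ell$. Put $\ell$ on $e_1$ and $e_4$, and give $e_2,e_3,e_5,e_6$ constant latencies $3,3,1,9$. One unit of sensitivity $1$ on the zig-zag and one unit of sensitivity $5$ on the bypass form a Nash flow of total latency $12$. Without tolls, $e_1$ and $e_4$ cannot both have latency above $2$, as we show below. Some side path then has latency at most $5$, so the total latency is at most $10$, whatever the shape of $\ell$.

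### A. Only trivial tolls avoid perverse incentives

**Theorem 1** (Brown and Marden [3]). *Let $\mathcal G$ be the class of all routing problems, and let $S_{\rm U}>S_{\rm L}=0$. A network-agnostic taxation mechanism is non-perverse if and only if it is trivial. In particular, a mechanism that improves congestion in any instance has $\mathrm{PI}(\mathcal G,T)>1$, and (1) holds.*

We need one lemma, which is valid for all sensitivity bounds.

**Lemma 1.1.** *If $T$ is non-perverse, there is a constant $\kappa$, with $1+\kappa s>0$ for all $s\in S$, such that the surcharge $\delta_\ell:=T(\ell)-\kappa\ell$ satisfies:*

1. *$\delta_\ell\equiv0$ whenever $\ell$ is a positive constant;*
2. *$\delta_\ell\ge0$ and $\delta_\ell(0)=0$ for every $\ell$.*

The lemma is proved in the Appendix. After division by $1+\kappa s$, the cost of an edge with latency $\ell$ and flow $x$ to a user of sensitivity $s$ is

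$$\ell(x)+\gamma(s)\,\delta_\ell(x),\qquad\text{where }\gamma(s):=\frac{s}{1+\kappa s}>0. \tag{4}$$

These *normalized costs* have the same Nash flows as the original costs.

*Proof of Theorem 1:* Trivial mechanisms do not change Nash flows, so they are non-perverse and improve nothing. Conversely, let $T$ be non-perverse, and suppose it is not trivial. By Lemma 1.1, there are $\ell$ and $x>0$ with $\delta:=\delta_\ell(x)>0$. Put $a=\ell(x)$. Since $\gamma(s)\to0$ as $s\to0$, we can choose $s_1,s_2\in S$ whose weights $\gamma_i=\gamma(s_i)$ satisfy $\gamma_2>3\gamma_1$.

Route mass $x$ of each sensitivity through the network above, with latencies

$$\ell_{e_1}=\ell_{e_4}=\ell,\qquad \ell_{e_5}=1,\qquad \ell_{e_2}=\ell_{e_3}=a+1+\gamma_1\delta,\qquad \ell_{e_6}=2a+1+(\gamma_1+\gamma_2)\delta.$$

*With tolls.* Send type 1 along the zig-zag and type 2 along the bypass. Only $e_1$ and $e_4$ carry a surcharge, so the normalized path costs exceed $2a+1$ by the following amounts.

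| | zig-zag | either side path | bypass |
|---|---|---|---|
| type 1 | $2\gamma_1\delta$ | $2\gamma_1\delta$ | $(\gamma_1+\gamma_2)\delta$ |
| type 2 | $2\gamma_2\delta$ | $(\gamma_1+\gamma_2)\delta$ | $(\gamma_1+\gamma_2)\delta$ |

Each type is on a cheapest path, so this is a Nash flow. Its average latency is

$$2a+1+\tfrac12(\gamma_1+\gamma_2)\delta. \tag{5}$$

*Without tolls.* In a Nash flow, one of $e_1,e_4$ has latency at most $a+\gamma_1\delta$. Otherwise each carries more than $x$ of the total mass $2x$, so some users take both, along the zig-zag. Those users would gain by replacing $e_5e_4$ with $e_3$, a contradiction. Hence one of the side paths has latency at most

$$2a+1+2\gamma_1\delta. \tag{6}$$

By (2), the untolled average latency is at most (6). Since $\gamma_2>3\gamma_1$, this is less than (5), contradicting (3). ∎

The proof, including that of Lemma 1.1, uses only continuity and monotonicity of the latency functions.

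The instance-by-instance form is the substance of the theorem, because the premise of (1) never holds when $S_{\rm L}=0$. To see this, route one unit over two parallel edges with latencies $x^d$ and $2$. For any $T$ and small enough sensitivity, sending everyone along the first edge is a Nash flow of total latency $1$. The optimum tends to $0$ as $d\to\infty$, so $\mathrm{PoA}(\mathcal G,T)=\infty$.

### B. Any amount of diversity is enough

We used $S_{\rm L}=0$ only to arrange $\gamma_2>3\gamma_1$. A larger network removes the factor $3$.

**Theorem 2.** *The conclusions of Theorem 1 hold whenever $S_{\rm U}>S_{\rm L}\ge0$.*

The proof is in the Appendix. The strict inequality is necessary: if all users have the same known sensitivity $s>0$, the tolls $x\ell'(x)/s$ make every Nash flow optimal [2], so they are neither trivial nor perverse.

## IV. Conclusion

The impossibility theorem of Brown and Marden follows from comparisons of two parallel paths and one six-edge network. It also persists under arbitrarily small differences in sensitivity. Our argument does not replace their classification on parallel networks, where nontrivial non-perverse tolls exist. It would be interesting to determine how small the perversity index of a useful mechanism can be when the sensitivity interval is narrow.

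## APPENDIX: Proofs

*Proof of Lemma 1.1:* Give every user the same sensitivity $s\in S$. For a chain $p$ of edges in series, let $\ell_p(x)$ and $J_p(x)$ denote its latency and its cost at flow $x$. For any chains $p,q$ and any $r>0$,

$$\ell_p(r)<\ell_q(r)\ \Longrightarrow\ J_p(0)<J_q(r), \tag{7}$$

$$\ell_p(0)=\ell_p(r)<\ell_q(0)\ \Longrightarrow\ J_p(r)\le J_q(0). \tag{8}$$

Indeed, route mass $r$ over $p$ and $q$ in parallel. By (2) and (3), every tolled Nash flow has total latency at most $r\ell_p(r)$. In (7), sending everyone along $q$ violates this bound, so that flow is not a Nash flow. In (8), every flow that uses $q$ violates it, so the tolled Nash flow sends everyone along $p$.

*Item 1.* Write $J_a(x)=a+sT(a)(x)$ for the cost of an edge of constant latency $a$. Let $a,b,r>0$. Take $p$ to be $m$ edges of latency $a$ and $q$ to be $n$ edges of latency $b$, where $0<ma<nb$. Then (7) and (8) give

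$$mJ_a(0)<nJ_b(r),\qquad mJ_a(r)\le nJ_b(0). \tag{9}$$

Letting $n/m$ decrease to $a/b$ yields

$$\frac{J_a(0)}a\le\frac{J_b(r)}b,\qquad \frac{J_a(r)}a\le\frac{J_b(0)}b.$$

Exchanging $a$ and $b$ in the first inequality shows that the second is an equality. Thus $J_a(x)/a$ has the same value for all $a>0$ and $x\ge0$. Equivalently, $T(a)\equiv\kappa a$, where $\kappa=T(1)(0)$ does not depend on $s$. The strict inequality in (9) now reads $(1+\kappa s)ma<(1+\kappa s)nb$, so $1+\kappa s>0$.

*Item 2.* Use the normalized costs (4), with $\gamma=\gamma(s)$. Compare a single edge of constant latency $b>0$ with a two-edge chain whose latencies are $\ell$ and $1$.

If $b<\ell(x)+1$, then $b\le\ell(x)+1+\gamma\delta_\ell(x)$. This follows from (7) with $r=x$ when $x>0$, and from (8) when $x=0$. Letting $b$ increase to $\ell(x)+1$ gives $\delta_\ell(x)\ge0$.

If $b>\ell(0)+1$, then $b>\ell(r)+1$ for small $r$, so (7) gives $\ell(0)+1+\gamma\delta_\ell(0)<b$. Letting $b$ decrease to $\ell(0)+1$ gives $\delta_\ell(0)\le0$. ∎

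*Proof of Theorem 2:* As before, it suffices to derive a contradiction from a non-perverse $T$ with $\delta=\delta_\ell(x)>0$ for some $\ell$ and $x>0$. Choose any $s_1<s_2$ in $S$. Their weights $\gamma_i=1/(\kappa+1/s_i)$ satisfy $0<\gamma_1<\gamma_2$.

First, $\ell'(x)>0$. Otherwise convexity and monotonicity make $\ell$ constant on $[0,x]$. Applying (8) to the two-edge chain above would then give $\ell(x)+1+\gamma_1\delta\le b$ for every $b>\ell(x)+1$, which is impossible.

For $n\ge1$, join $\sigma$ to $u_1$ and $v_1$ to $t$ by *long* chains, each with $n+1$ edges of latency $\ell$. Join $\sigma$ to $u_2$ and $v_2$ to $t$ by *short* chains, each with $n$ such edges. For $i,j\in\{1,2\}$, add a constant edge $u_iv_j$, and let $p_{ij}$ be the path through it. Fix $K>(2n+2)\ell(x)$. Choose the four constants so that, when every chain carries flow $x$, the paths $p_{11},p_{12},p_{21},p_{22}$ have latencies

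$$K,\qquad K+\gamma_1\delta,\qquad K+\gamma_1\delta,\qquad K+(\gamma_1+\gamma_2)\delta.$$

The choice of $K$ makes all four constants positive.

*With tolls.* Send mass $x$ of type 1 along $p_{11}$ and mass $x$ of type 2 along $p_{22}$. Subtracting $K+2n\gamma_i\delta$ from the normalized path costs of type $i$ gives exactly the table in the proof of Theorem 1, with $p_{11}$ as the zig-zag and $p_{22}$ as the bypass. This is therefore a Nash flow, and its average latency is $K+\frac12(\gamma_1+\gamma_2)\delta$.

*Without tolls.* For $0\le w\le x$, send mass $2w$ along $p_{11}$ and mass $x-w$ along each of $p_{12}$ and $p_{21}$. The long chains then carry $x+w$ and the short chains carry $x-w$. Put

$$A(w)=(n+1)\big[\ell(x+w)-\ell(x)\big],\qquad B(w)=n\big[\ell(x)-\ell(x-w)\big].$$

The four path latencies exceed $K$ by

$$2A,\qquad \gamma_1\delta+A-B,\qquad \gamma_1\delta+A-B,\qquad (\gamma_1+\gamma_2)\delta-2B.$$

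If $A+B=\gamma_1\delta$, the first three equal $2A$ and the last equals $2A+(\gamma_2-\gamma_1)\delta$. The flow is then a Nash flow with average latency $K+2A$.

The function $A+B$ is continuous and vanishes at $0$. By convexity it is at least $(n+1)\ell'(x)w$. Hence for all large $n$ the equation $A+B=\gamma_1\delta$ has a solution $w_n\in(0,x)$, and $w_n\to0$. Since $\ell$ is differentiable at $x$ with $\ell'(x)>0$, we have $B(w_n)/A(w_n)\to1$. Therefore

$$2A(w_n)\longrightarrow\gamma_1\delta<\tfrac12(\gamma_1+\gamma_2)\delta.$$

For large $n$, the tolled Nash flow is strictly worse than the untolled one, contradicting (3). ∎
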